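\documentclass[aps,prd,onecolumn,nofootinbib,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb,bm,hyperref}
\newcommand{\Dmax}{\Delta_{\mathrm{max}}}
\newcommand{\as}{\alpha_s}
\newcommand{\xm}{x_{\min}}
\newcommand{\GeV}{~\mathrm{GeV}}
\newcommand{\head}[1]{\par\vspace{2mm}\noindent{\bf #1}}

\begin{document}

\title{An NNLO bound on the spread of heavy-flavor parton distributions at small $x$ and its consequences for future $ep$ colliders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Three NNLO global fits were recently reported to agree on the heavy-flavor densities to $16.8\%$ at $x=10^{-6}$ and $Q=100\GeV$. We replace this single comparison by an inequality that holds for any two solutions of the five-flavor NNLO evolution equations, at all $x\ge10^{-6}$ and $Q\ge5\GeV$. It bounds their heavy-flavor difference in terms of their difference at a lower scale. The proof rests on showing that, in this domain, the splitting functions summed through three loops are nonnegative, apart from an endpoint region of $P_{qg}$ whose weight we bound. For a regular reference density, the bound at the point above is within about ten percent of the best possible one when the initial relative difference is uniform. Combining it with dilation symmetry and the Les Houches benchmark tables, we separate the spread into a part $1.10\,\epsilon$ due to an overall relative difference $\epsilon$ and a part $0.056\,D$ due to an extrapolation difference $D$ that sets in smoothly below $x=10^{-4}$. The second coefficient falls to $0.008$ if the onset moves to $x=10^{-5}$. The domain of the inequality contains all LHeC and FCC--eh kinematics above $Q=5\GeV$.
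\end{abstract}

\maketitle

\section{Introduction}

Charm and bottom parton distribution functions (PDFs) at small $x$ are generated mainly by evolution from a gluon that is poorly measured there. Their reliability matters for the LHeC and FCC--eh programs. Kara~\cite{Kara} compared NNPDF4.0, CT18 and MSHT20 for $10^{-6}\le x\le10^{-2}$ and $5\le Q\le500\GeV$. The reported spread is $\Dmax\simeq16.8\%$ at $x=10^{-6}$, $Q=100\GeV$, against about $30\%$ for older fits. Such a comparison concerns three particular sets. It gives no guarantee for a fourth, and it does not show which differences between the fits produce the spread.

It has long been understood that evolution weakens the dependence on the small-$x$ input. This underlies double asymptotic scaling~\cite{DeRujula,BallForte} and dynamical parton distributions~\cite{GJR}, and it is seen in recent NNLO studies of heavy-quark production~\cite{dEnterria}. The natural tool for turning it into an inequality is preservation of positivity. At leading order (LO) this follows from the kinetic form of the equations~\cite{Durand,CollinsQiu,BLT,Diehl}; related recent work concerns scheme transformations, entropy and the speed of evolution~\cite{Rainaldi,Golec,Bondarenko}. Beyond LO the kinetic argument depends on the signs of the kernels, which have been examined numerically at NLO~\cite{Cafarella}. Whether the $\overline{\rm MS}$ densities are themselves positive~\cite{Candido,CRS} is a separate question, and its answer does not control the difference between two fits. We know of no earlier bound on that difference for NNLO singlet evolution, where the kernels are not all positive.

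In this work we prove such a bound on a domain that contains the whole grid of Ref.~\cite{Kara}. The new steps are the control of the signs of the three-loop kernels and a comparison function that absorbs their negative part. We then evaluate the bound at the reference point and apply it to electroproduction and to uncertainty bands. The work is analytic. We have not evaluated the grids of the three fits, so we do not revise the value $16.8\%$ for them.

\section{Framework and methodology}
\label{sec:framework}

\head{Evolution equations.}
We use momentum densities: $F_g=xg$, $F_\Sigma=x\sum_q(q+\bar q)$, and $F_h=x(h+\bar h)$ for $h=c$ or $b$. They are set to zero for $x>1$. With $t=\ln Q^2$, five flavors and $(P\otimes F)(x)=\int_0^1dz\,P(z)F(x/z)$,
\begin{equation}
\begin{aligned}
\partial_tF_g&=P_{gg}\otimes F_g+P_{gq}\otimes F_\Sigma,\\
\partial_tF_\Sigma&=(P_{ns}+P_{ps})\otimes F_\Sigma+P_{qg}\otimes F_g,\\
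\partial_tF_h&=P_{ns}\otimes F_h+\tfrac15\left(P_{qg}\otimes F_g+P_{ps}\otimes F_\Sigma\right).
\end{aligned}
\label{eq:dglap}
\end{equation}
Here $P_{ns}=P^+_{ns}$, $a=\as/4\pi$, and $P=aP^{(0)}+a^2P^{(1)}+a^3P^{(2)}$ in the $\overline{\rm MS}$ scheme with $\mu_R=\mu_F=Q$. The two-loop kernels are those of Refs.~\cite{CFP,ESW}. For $P^{(2)}$ we take the standard parametrizations of Refs.~\cite{MVV,VMV}, which are accurate to about one part in a thousand.

A \emph{solution} is continuous for $\xm\le x\le1$, where $\xm=10^{-6}$, vanishes at $x=1$, and satisfies Eq.~(\ref{eq:dglap}) pointwise for $x<1$. Solutions that are compared share the same coupling. Heavy-quark masses, matching conditions and intrinsic charm may differ, since they affect only the initial values. Codes that truncate the solution in $a$ differ from Eq.~(\ref{eq:dglap}) by higher-order terms, which we do not include.

We start at a scale $Q_0$ with
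\begin{equation}
a_0\equiv a(Q_0)\le a_*=0.017,\qquad\text{i.e.}\quad \as(Q_0)\le0.2136 .
\end{equation}
For $\as(M_Z)=0.118$ one has $\as(5\GeV)\simeq0.213$, so every $Q_0\ge5\GeV$ is allowed. The five-flavor beta function satisfies $-da/dt\ge\frac{23}{3}a^2$. Hence
\begin{equation}
I(t)\equiv\int_{t_0}^ta^2dt'\le\tfrac{3}{23}(a_0-a),\qquad
\int_{t_0}^ta\,dt'\le\tfrac3{23}\ln\frac{a_0}{a}.
\label{eq:I}
\end{equation}

\head{Deviation metric and envelopes.}
As in Ref.~\cite{Kara}, $\Dmax=\max|\delta F_h|/\bar F_h$, where $\delta F$ runs over the differences between pairs of sets and $\bar F$ is the mean set. Both $\delta F$ and $\bar F$ are solutions.

An \emph{envelope} is a solution $B$ that obeys the regularity condition
\begin{equation}
0\le B_g(x/z,Q)\le4B_\Sigma(x,Q)\qquad(x\ge\xm,\ \ 0.98\le z\le1)
\label{eq:reg}
\end{equation}
at all scales considered. In words, its gluon is nonnegative and at most four times its quark singlet at nearly the same $x$. Envelopes can be added and multiplied by nonnegative constants, and $B=0$ is allowed. The convolution commutes with dilations, so if $B(x,Q)$ is an envelope, then so is $B(x/x_0,Q)$ for every $0<x_0<1$.

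\head{Lemma (signs of the kernels).}
{\it Let $a\le a_*$ and $\xm\le z<1$. Then $P_{ns}$, $P_{ps}$, $P_{gq}$ and $P_{gg}$ are nonnegative. The negative part $P^-=\max(-P_{qg},0)$ vanishes for $z\le0.98$, and}
\begin{equation}
\int_{0.98}^1dz\,P^-(z)\le4.9\,a^2 .
\label{eq:neg}
\end{equation}

The proof is given in Sec.~\ref{sec:kernels}. Neither restriction is an artifact of the proof. At $a=a_*$, $P_{gg}$ is already negative at $z=5\times10^{-7}$, and $P_{qg}$ is negative at $1-z=e^{-8}$.

\section{Convergence bound at NNLO}
\label{sec:bound}

\head{Theorem.}
{\it Let $\delta F$ be the difference of any two solutions and let $B$ be any envelope. Define the initial excess over the envelope by
\begin{equation}
E_j=\sup_{y\ge\xm}\ y\,\max\big\{|\delta F_j(y,Q_0)|-B_j(y,Q_0),\,0\big\},\qquad j=g,\Sigma,h .
\end{equation}
Then, for all $x\ge10^{-6}$ and $Q\ge Q_0$,
\begin{equation}
|\delta F_h(x,Q)|\le\Lambda\Big[B_h+\tfrac25\big(\sqrt\Lambda-1\big)B_\Sigma\Big](x,Q)
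+\frac{\Lambda E_h+\kappa\,(E_g+E_\Sigma)}{x},
\label{eq:main}
\end{equation}
where $\Lambda=e^{40I}$ and $\kappa=0.111\ln(a_0/a)$ are evaluated at $Q$.}

\vspace{2mm}
Equation~(\ref{eq:I}) gives $\Lambda\le1.093$, however large $Q$ is. At $Q=100\GeV$, where $a\ge0.00919$,
\begin{equation}
\Lambda\le1.042,\qquad\tfrac25\Lambda\big(\sqrt\Lambda-1\big)\le0.0087,\qquad\kappa\le0.069 .
\label{eq:const}
\end{equation}

\head{Proof.}
Let $\mathcal L$ be the operator on the right of Eq.~(\ref{eq:dglap}), with $P_{qg}$ replaced by $|P_{qg}|=P_{qg}+2P^-$. By the Lemma, all its kernels are nonnegative for $\xm\le z<1$. Call $S$ a supersolution if $\partial_tS\ge\mathcal LS$ in each component for $\xm\le x<1$. We construct two supersolutions and compare $\delta F$ with their sum.

\emph{Step 1: the excess.}
The second moments $\Gamma=\int_0^1dz\,zP$ are~\cite{Larin}
\begin{equation}
\Gamma_{ns}=-\tfrac{32}9a-32.5a^2-162a^3,\quad
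\tfrac15\Gamma_{qg}=\tfrac23a+7.54a^2-22.9a^3,\quad
\tfrac15\Gamma_{ps}=1.98a^2+59.4a^3 .
\end{equation}
By momentum conservation, the columns of the singlet moment matrix sum to zero.

Let $\hat\Gamma$ be the matrix of second moments of $\mathcal L$, restricted to $z\ge\xm$. Taking the absolute value raises the $qg$ moment by at most $9.8a^2$. The restriction, together with the rounding in the parametrizations, raises any moment by less than $0.01a^2$, because the omitted LO part is positive and $|zP^{(1)}|+a_*|zP^{(2)}|$ integrates to less than $2\times10^{-3}$ over $z<\xm$. So the singlet columns of $\hat\Gamma$ sum to at most $10a^2$. In the heavy-flavor row, the diagonal entry is negative and the other two are at most $0.83a$.

Solve $\dot A=\hat\Gamma A$ with $A(t_0)=(E_g,E_\Sigma,\Lambda E_h)$, where $\Lambda$ is held at its value at the final scale. The off-diagonal entries are nonnegative, so $A\ge0$. Therefore
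\begin{equation}
A_g+A_\Sigma\le e^{10I}(E_g+E_\Sigma)\le1.023\,(E_g+E_\Sigma),\qquad
A_h\le\Lambda E_h+\kappa(E_g+E_\Sigma),
\end{equation}
where we used $0.83\times1.023\times\frac3{23}<0.111$. Acting on $A/x$, the operator $\mathcal L$ gives $\hat\Gamma A/x$ minus the nonnegative contribution of $\xm\le z<x$. Hence $A/x$ is a supersolution.

\emph{Step 2: the envelope.}
Equations~(\ref{eq:reg}) and (\ref{eq:neg}) give $P^-\otimes B_g\le20a^2B_\Sigma$. Put
\begin{equation}
R_{g,\Sigma}=e^{40I(t)}B_{g,\Sigma},\qquad
R_h=\Lambda B_h+\tfrac15\varphi B_\Sigma,\qquad
\varphi=2\Lambda\big(e^{20I(t)}-1\big).
\end{equation}
Since $B$ solves Eq.~(\ref{eq:dglap}),
\begin{align}
(\partial_tR-\mathcal LR)_g&=40a^2R_g\ge0,\\
(\partial_tR-\mathcal LR)_\Sigma&=e^{40I}\big(40a^2B_\Sigma-2P^-\otimes B_g\big)\ge0 .
\end{align}
Using $R_{g,\Sigma}\le\Lambda B_{g,\Sigma}$ in the heavy-flavor source term, we also find
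\begin{align}
5(\partial_tR-\mathcal LR)_h
&\ge\dot\varphi B_\Sigma+\varphi\big(P_{qg}\otimes B_g+P_{ps}\otimes B_\Sigma\big)-2\Lambda P^-\otimes B_g\nonumber\\
&\ge\big(\dot\varphi-20a^2\varphi-40a^2\Lambda\big)B_\Sigma=0 .
\end{align}
So $R$ is a supersolution.

\emph{Step 3: comparison.}
For $\eta>0$ let $S_j=R_j+(A_j+\eta e^{t})/x$. Each row of $\hat\Gamma$ sums to less than one, so $\partial_tS>\mathcal LS$ strictly. We have $S_j>|\delta F_j|$ at $t_0$, and also at $x=1$ for all $t$.

Suppose this inequality fails somewhere. By compactness there is a first $t$, a point $x<1$, a component $j$ and a sign for which $W=S_j\mp\delta F_j$ vanishes. At that point $\partial_tW\le0$. The virtual terms of the diagonal kernel multiply $W(x)=0$, and its real-emission part acts on $W\ge0$. Each off-diagonal contribution has the form $|P|\otimes S_k\mp P\otimes\delta F_k\ge0$. Hence $\partial_tW>0$, a contradiction. Letting $\eta\to0$ gives Eq.~(\ref{eq:main}). \hfill$\square$

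\head{A bound without shape assumptions.}
Take $B=0$ and write $\|F\|=\sup_{x\ge\xm}x|F|$. Any two solutions, positive or not, then satisfy
\begin{equation}
\|\delta F_h\|_{100\GeV}\le\Big[1.042\,\|\delta F_h\|+0.069\big(\|\delta F_g\|+\|\delta F_\Sigma\|\big)\Big]_{5\GeV}.
\end{equation}
The proof also shows that $\|\delta F_g\|+\|\delta F_\Sigma\|$ never grows by more than $2.3\%$. Absolute differences in this norm thus stay bounded while the small-$x$ densities grow.

\head{Relative spread.}
Suppose that the mean set obeys Eq.~(\ref{eq:reg}), and that at $Q_0$ all pairs of sets lie within
\begin{equation}
B_j=\epsilon\,\bar F_j(x,Q)+d\,\bar F_j(x/x_0,Q).
\label{eq:env}
\end{equation}
The first term allows a relative difference $\epsilon$ at all $x$. The second allows a further extrapolation difference below $x_0$. With $\hat F_h=\Lambda[\bar F_h+\frac25(\sqrt\Lambda-1)\bar F_\Sigma]$, the theorem gives
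\begin{equation}
\Dmax(x,Q)\le\frac{\epsilon\,\hat F_h(x,Q)+d\,\hat F_h(x/x_0,Q)}{\bar F_h(x,Q)}
\label{eq:rel}
\end{equation}
wherever $\bar F_h>0$. The right side can be read from the grid of the mean set with no further evolution. If $\bar F_h\propto x^{-\lambda(Q)}$ between $x$ and $x/x_0$, it equals $\epsilon+d\,x_0^{\lambda(Q)}$ up to the factors $\hat F_h/\bar F_h$. The extrapolation difference therefore fades at a rate set by the steepening of the density.

The choice $\delta F=B$ gives equality in Eq.~(\ref{eq:rel}) with $\hat F_h$ replaced by $\bar F_h$. No bound based only on the envelope can gain more than the factors $\hat F_h/\bar F_h$. At $100\GeV$ these are below $1.10$ wherever $\bar F_\Sigma\le6\bar F_h$.

\section{Heavy-flavor electroproduction at LHeC and FCC--eh}
\label{sec:ep}

\head{Uncertainty breakdown at the reference point.}
To obtain numbers we take for $\bar F$ the variable-flavor Les Houches benchmark~\cite{LH1,LH2,LH3}. It starts at $Q^2=2\GeV^2$ with $\as=0.35$, $F_g=1.7x^{-0.1}(1-x)^5$ and no heavy flavors, and it is tabulated at $Q=100\GeV$. Table~\ref{tab:lh} lists the entries we need.

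Set $d=Dx_0^{-0.1}$ in Eq.~(\ref{eq:env}). For $x<x_0\ll1$, the relative width of the input gluon envelope is then
\begin{equation}
\epsilon+D\,(1-x/x_0)^5 .
\end{equation}
For $D=1$ and $x_0=10^{-4}$, the added width is $59\%$ at $x=10^{-5}$ and $95\%$ at $x=10^{-6}$. Dilation symmetry fixes the evolution of this term exactly, at any order and across the thresholds. Its relative size at the reference point is $DW_h$, with
\begin{equation}
W_h=x_0^{-0.1}\,\frac{\bar F_h(10^{-6}/x_0,\,100\GeV)}{\bar F_h(10^{-6},\,100\GeV)} .
\end{equation}

\begin{table}[t]
\caption{Benchmark momentum densities at $Q=100\GeV$, from Table~2 of Ref.~\cite{LH1} (LO) and Table~15 of Ref.~\cite{LH2} (NNLO). $F_\Sigma$ is the sum over the tabulated quark flavors.}
\label{tab:lh}
\begin{ruledtabular}
\begin{tabular}{lccccc}
$x$ & $F_c$ (LO) & $F_b$ (LO) & $F_c$ (NNLO) & $F_b$ (NNLO) & $F_\Sigma$ (NNLO)\\ \hline
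$10^{-6}$ & 24.15 & 22.24 & 33.85 & 28.33 & 168.9\\
$10^{-3}$ & 1.815 & 1.458 & 2.449 & 1.814 & 13.57\\
$10^{-2}$ & 0.5311 & 0.3811 & 0.6675 & 0.4507 & 4.616\\
$10^{-1}$ & 0.0583 & 0.0351 & 0.0645 & 0.0373 & 1.420
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{table}[t]
\caption{Coefficients of $\epsilon$ and $D$ in $\Dmax(10^{-6},100\GeV)$, in percent. The LO and ``attained'' columns refer to $\delta F=B$. The ``bound'' columns follow from Eqs.~(\ref{eq:const}) and (\ref{eq:rel}) and are rounded up.}
\label{tab:res}
\begin{ruledtabular}
\begin{tabular}{lcccccc}
 & \multicolumn{3}{c}{charm} & \multicolumn{3}{c}{bottom}\\
Term & LO & NNLO attained & NNLO bound & LO & NNLO attained & NNLO bound\\ \hline
$\epsilon$ & 100 & 100 & 109 & 100 & 100 & 110\\
$D$, $x_0=10^{-3}$ & 15.0 & 14.4 & 15.8 & 13.1 & 12.8 & 14.2\\
$D$, $x_0=10^{-4}$ & 5.5 & 5.0 & 5.5 & 4.3 & 4.0 & 4.6\\
$D$, $x_0=10^{-5}$ & 0.76 & 0.60 & 0.75 & 0.50 & 0.42 & 0.58
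\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab:res} gives the results. For both flavors, sets within the envelope satisfy
\begin{equation}
\Dmax(10^{-6},100\GeV)\le1.10\,\epsilon+
\begin{cases}0.056\,D,&x_0=10^{-4},\\ 0.008\,D,&x_0=10^{-5}.\end{cases}
\label{eq:num}
\end{equation}
The hypotheses depend on the order.

At LO all real-emission kernels are nonnegative and the densities are continuous at the thresholds. Step~3 then applies with $R=B$, starting from $Q^2=2\GeV^2$. The LO column is thus the exact worst case over all gluon and singlet inputs within the envelope, for the benchmark masses and coupling.

At NNLO the sets must lie within the evolved envelope at $5\GeV$. Any excess there, including one caused by small negative values of $B_h$ near the endpoint, adds the last term of Eq.~(\ref{eq:main}). The bound columns also assume Eq.~(\ref{eq:reg}) for the benchmark. Its tabulated values at $100\GeV$ have $F_g<3F_\Sigma$ for $x\ge\xm$, but we have not checked the condition at other points or scales. The attained columns do not need it.

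As an example, take $\epsilon=3\%$ and $D=1$. The spread is then at most $8.9\%$ for $x_0=10^{-4}$ and at most $4.1\%$ for $x_0=10^{-5}$. Moving the onset of the extrapolation down by one decade reduces its contribution sevenfold.

\head{Collider configurations.}
We take $\sqrt s=1.3$~TeV for the LHeC and $3.5$~TeV for the FCC--eh. The inelasticity $y=Q^2/(xs)$ cannot exceed one, so $Q\ge5\GeV$ implies $x\ge1.4\times10^{-5}$ and $x\ge2.0\times10^{-6}$, respectively. Both ranges lie in the domain of the theorem. With lowest-order coefficient functions and photon exchange,
\begin{equation}
\frac{d\sigma_h}{dx\,dQ^2}=\frac{2\pi\alpha^2e_h^2}{xQ^4}\big[1+(1-y)^2\big]F_h(x,Q).
\end{equation}
The weight multiplying $F_h$ is positive. Integrating Eq.~(\ref{eq:main}) against it therefore bounds the PDF spread of every fiducial cross section above $Q_0$. Higher-order coefficient functions are not positive, and we do not bound their effect.

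The reference point itself is out of reach: at $Q=100\GeV$ the FCC--eh requires $x\ge8\times10^{-4}$. Convolutions involve only larger momentum fractions, so the $D$ term drops out of the cross sections at every order when $Q^2\ge x_0s$. For $x_0=10^{-4}$ this means $Q\ge13\GeV$ at the LHeC and $Q\ge35\GeV$ at the FCC--eh.

\head{What one value of the spread can show.}
Consider the two NNLO solutions $\bar F(x)$ and $\bar F(x)+Dx_0^{-0.1}\bar F(x/x_0)$, with $x_0=10^{-4}$ and $D=3.7$. Their momentum sums differ by $Dx_0^{0.9}<10^{-3}$. Their charm spread at the reference point is
\begin{equation}
\Dmax=\frac{DW_c}{1+DW_c/2}=16.8\% .
\end{equation}
Yet their input gluons differ by a factor $4.5$ at $x=10^{-6}$, while their FCC--eh cross sections above $35\GeV$ are identical. A spread of this size therefore neither establishes agreement of the small-$x$ inputs nor measures the uncertainty of those cross sections.

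\section{Inter-set compatibility and uncertainty bands}

The theorem also applies to PDF uncertainties at fixed $\as$. A Hessian or Monte Carlo covariance has the form $\sum_kd_kd_k^{\top}$, where each $d_k$ is a solution. For a unit vector $v$, the solution $\sum_kv_kd_k$ is bounded in each component by the standard deviation $s_j$, by the Cauchy--Schwarz inequality. For a suitable $v$ it equals $s_h$ at any chosen $(x,Q)$. Hence Eqs.~(\ref{eq:main}) and (\ref{eq:rel}) hold with $|\delta F_j|$ replaced by $s_j$, whatever the correlations are.

Reference~\cite{Kara} also quotes a Mahalanobis distance $T\simeq1.2$ and a symmetrized Kullback--Leibler divergence $J\simeq2.1\times10^{-3}$. These quantities are constrained by an elementary inequality. In a basis where the two covariances are diagonal, with entries $\alpha_i$ and $\beta_i$ and mean differences $m_i$, the sum of the two Gaussian divergences is
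\begin{equation}
\frac12\sum_i\left[\frac{(\alpha_i-\beta_i)^2}{\alpha_i\beta_i}+m_i^2\Big(\frac1{\alpha_i}+\frac1{\beta_i}\Big)\right]
\ge2\sum_i\frac{m_i^2}{\alpha_i+\beta_i}=2T^2 .
\end{equation}
So $J\ge T^2$, whether $J$ denotes the sum or the average. The two quoted values must involve normalizations beyond the printed definitions, and we have not used them.

\section{Validation of the kernel inequalities}
\label{sec:kernels}

We now prove the Lemma. Put $u=-\ln z\le13.816$ and $\ell=-\ln(1-z)$, and define
\begin{equation}
\sigma(z)=2\int_z^1dy\,\frac{-\ln y}{1+y}.
\end{equation}
The function $S_2$ of Ref.~\cite{ESW} equals $u^2/2-\sigma$. We use
\begin{gather}
zu\le1-z\le u,\qquad z\le\ell,\qquad u\ell\le\tfrac12,\qquad u^2\ell\le1,\nonumber\\
zu^k\le(k/e)^k\le0.368,\ 0.542,\ 1.345,\ 4.69\qquad(k=1,2,3,4),\label{eq:elem}\\
\max\{0,\ \zeta_2-2z(1+u)\}\le\sigma\le\min\Big\{\frac{u^2}2,\ \frac{2(1-z)}{1+z}\Big\}.\nonumber
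\end{gather}
The bounds on $u\ell$ and $u^2\ell$ follow from $u\le(1-z)/\sqrt z$ and $\ell\le z/\sqrt{1-z}$.

Each starting expression below is the published kernel at $n_f=5$, with coefficients rounded down and some nonnegative terms dropped. The lower bounds we finally use for $P^{(1)}$ and $P^{(2)}$ are nonpositive, so it suffices to check the sign of $P/a$ at $a=a_*$, where $a_*^2=2.89\times10^{-4}$. The symbol $p$ is defined anew for each kernel.

\head{Nonsinglet kernel.}
With $p=(1+z^2)/(1-z)\ge1+z$ we have $P^{(0)}=8p/3$ and
\begin{align}
P^{(1)}&\ge p\,(18.42-9.78u+8u^2-14.23u\ell)-3.56u-3.56(1+z)u^2-1.78S_2\nonumber\\
&\ge p\,(11.3-13.34u+3.55u^2)\ge-1.3p,\\
P^{(2)}&\ge(239e^\ell-399\ell)+(675-1230z-299z^3)-257u^2\ell-\frac{99zu}{1-z}\nonumber\\
&\quad-604u+u^2(133-17.8u+1.58u^2).
\end{align}
The first bracket in $P^{(2)}$ is positive and the last exceeds $82.8$. Thus $P^{(2)}\ge-854-257-99-1102=-2312$, and $P_{ns}/a\ge2.64p-0.67>0$.

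\head{Pure-singlet kernel.}
Here $P^{(0)}=0$ and $P^{(1)}=\frac{80}3z^2\psi(u)$, with
\begin{equation}
\psi=\tfrac{20}9e^{3u}-(2+u+u^2)e^{2u}+(6-5u-u^2)e^u-\tfrac{56}9-\tfrac83u .
\end{equation}
One has $\psi(0)=\psi'(0)=0$. For $n\ge2$,
\begin{equation}
\psi^{(n)}(0)=\tfrac{20}93^n-2^{n-2}(n^2+n+8)-(n^2+4n-6).
\end{equation}
This is $0$ for $n=2$ and $5$ for $n=3$. From there on, each subtracted term grows by less than a factor of three per step. So all Taylor coefficients are nonnegative and $\psi\ge0$. At three loops,
\begin{align}
\frac{P^{(2)}}{5(1-z)}&\ge\ell(5.92\ell^2-0.87\ell+42.3)+(677.9-233.1z+144.9z^2-63z^3)-66.5u\ell\nonumber\\
&\quad+352.8u+220.8u^2+38.5u^3+(132.7u-490.2)e^u .
\end{align}
The first term is nonnegative, and the cubic in $z$ decreases to $526.7$. The Taylor coefficients of the last term are $(132.7n-490.2)/n!$, which are positive for $n\ge4$. The sum is therefore at least $3.2-4.7u+108u^2>0$.

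\head{Gluon--gluon kernel.}
Write $k_n=zP^{(n)}$ and
\[
p=1-z+2z^2+\frac{z^4}{1-z}\ge\frac78,\qquad \tilde p=1+z+2z^2+\frac{z^4}{1+z},\qquad 1\le\tilde p\le p+2z .
\]
Then $k_0=12p$ and
\begin{align}
k_1&\ge(82.89-144u\ell)p-336.89+72\tilde p\sigma+420zu\nonumber\\
&\quad+z(332.6-439.4z+443.5z^2)+u^2\big[117z+36(p-\tilde p)\big],\\
k_2&\ge(15058.8-3462.2u-22950z)-z(7894u+4773u^2+505u^3+50u^4)\nonumber\\
&\quad-3133zu^2\ell+z(538e^\ell-1989\ell)+z^2(11581-11625z+8963z^2).
\end{align}

\emph{Case $u\le6$.} All terms of $k_1$ except the constant are nonnegative, so $k_1\ge-337$. The first bracket of $k_2$ is concave in $u$, so it is smallest at an endpoint. Bounding the five terms in order gives $k_2\ge-7892-6406-577-612+0=-15487$. Hence $zP_{gg}/a\ge10.5-5.73-4.48>0$.

\emph{Case $u\ge6$.} Now $z<0.0025$, $1-z\le p\le1$ and $\ell\le1.01z$. The lower bound on $\sigma$ gives $k_1\ge-135.57+104z+130zu\ge-135.57$. Therefore
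\begin{align}
zP_{gg}/a\ge12(1-z)-2.305+a_*^2\big[&15058.8-3462.2u\nonumber\\
&-z(22950+7894u+4781u^2+505u^3+50u^4)\big].
\end{align}
The functions $u^ke^{-u}$ with $k\le4$ are convex for $u\ge6$, so the right side is concave. It exceeds $7.6$ at $u=6$ and $0.2$ at $u=13.816$, and is thus positive in between.

\head{Gluon--quark kernel.}
Again let $k_n=zP^{(n)}$. With $r=1+(1-z)^2$ we have $k_0=8r/3$ and
\begin{align}
k_1&\ge r(-47.95-19.56\ell+8.88\ell^2-32u\ell)-17.78z^2\ell+32\sigma
+32z+15z^2+78z^3+177zu,\\
k_2&\ge(5871.7-1544.8u-5167z)-z\big[4907u+1693u^2+218u^3+30u^4+430zu^2+249u\ell\big]\nonumber\\
&\quad+z\big[\ell^2(4.93\ell^2-56.8\ell+265.9)-709.5\ell\big]+r(44.4\ell^2-237.1\ell).
\end{align}
In the last term we used $1-z+0.8z^2\le0.8r$. The first term of $k_2$ is concave in $u$. The second is at least $-3341$ by Eq.~(\ref{eq:elem}). The quadratic inside the third exceeds $102$.

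\emph{Case $z\ge1/2$.} Here $z^2\le1\le r\le5/4$ and $32z+15z^2+78z^3-32ru\ell\ge9.5$. So $k_1\ge9.5-87.3r$ and $k_2\ge704-3341-1234-317r$. It follows that $zP_{gq}/a\ge1.08r-0.96>0$.

\emph{Case $e^{-6}\le z\le1/2$.} Here $\ell\le1.39z$ and $5/4\le r\le2$. So $k_1\ge-47.95r+z(88u-29)\ge-47.95r$ and $k_2\ge-3410-3341-247-330$. It follows that $zP_{gq}/a\ge1.85r-2.12>0$.

\emph{Case $u\ge6$.} As for $P_{gg}$, we find $k_1\ge-43.27+z(48u-72)\ge-43.27$, and
\begin{align}
zP_{gq}/a\ge\tfrac{16}3(1-z)-0.736+a_*^2\big[&5871.7-1544.8u\nonumber\\
&-z(5650+4908u+1695u^2+218u^3+30u^4)\big].
\end{align}
This concave function exceeds $3.4$ at $u=6$ and $0.12$ at $u=13.816$.

\head{Quark--gluon kernel.}
Write $P_{qg}/(5a)=2p+aq_1+a^2q_2$, with $p=1-2z(1-z)\in[\frac12,1]$. Then
\begin{align}
q_1&=\Big[\tfrac{80}3e^u-20u-\tfrac{44}3u^2\Big]+\Big[\tfrac{668}3z(1-z)-\tfrac{592}3z^2u+\tfrac{80}3z(1-z)\ell\Big]+\tfrac{40}3-\tfrac{44}3z^2\nonumber\\
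&\quad-\tfrac{256}3zu-\tfrac{56}3zu^2-12(1+2z+2z^2)\sigma+p\Big[\tfrac43\zeta_2+\tfrac{16}3(u-\ell)^2-12\ell^2\Big].
\end{align}
Expanding $e^u$ to third order shows that the first bracket is at least $80/3$. The second is nonnegative because $zu\le1-z$. Thus
\begin{equation}
\begin{aligned}
q_1&\ge X+p\big(2.19-\tfrac{32}3u\ell-\tfrac{20}3\ell^2\big),\\
X&=40-14.7z^2-85.4zu-18.7zu^2-12(1+2z+2z^2)\sigma .
\end{aligned}
\end{equation}
At three loops, with $w=3.7\ell^4+4\ell^3-83.5\ell^2-77\ell$,
\begin{align}
q_2&\ge w+\big[1262+845u+427u^2+84u^3+10u^4+(298.6u-1245.5)e^u\big]\nonumber\\
&\quad+\big[1557u\ell-2526z+2156z^2\big]+u^2\big[428\ell-491z\big].
\end{align}
By Taylor expansion the first bracket is at least $16.5-102u+102u^2\ge-9$. Since $u\ell\ge z(1-z)$, the second is at least $-392$. The last term is at least $-35$. So $q_2\ge w-436$. Minimizing $3.7\ell^4-76\ell^2$ and $4\ell^3-7.5\ell^2-77\ell$ separately gives $w\ge-583$. Hence $a_*^2q_2\ge-0.295$ everywhere.

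\emph{Case $\ell\le1.5$.} Here $z\le0.777$ and $w\ge-304$. Equation~(\ref{eq:elem}) gives $(1+2z+2z^2)\sigma\le2$, so $X\ge-34.6$. Therefore $P_{qg}/(5a)\ge1.69p-0.589-0.214>0$.

\emph{Case $1.5\le\ell\le3.5$.} Here $p\ge0.653$, $u\le0.253$ and $zu\le0.197$. So $X\ge5.5$ and $q_1\ge-\frac{20}3p\ell^2$. Therefore $P_{qg}/(5a)\ge0.61p-0.295>0$.

\emph{Case $\ell\ge3.5$.} Here $u\le0.031$ and $u\ell\le0.11$, so $q_1\ge22.6-\frac{20}3p\ell^2$. For every $a\le a_*$ it follows that
\begin{equation}
\frac{P_{qg}}{5a}\ge\frac a{a_*}\big[p(2-0.1134\ell^2)+0.089\big]
\ge-\frac a{a_*}\,0.1134\,\max(\ell^2-\ell_0^2,0),\qquad\ell_0=4.29 .
\end{equation}
So $P^-$ vanishes for $z\le1-e^{-\ell_0}$, and this value exceeds $0.98$. Finally, $dz=e^{-\ell}d\ell$ gives
\begin{equation}
\int dz\,P^-\le\frac{5a^2}{a_*}\times0.1134\times2(\ell_0+1)e^{-\ell_0}<4.9a^2 .
\end{equation}
This proves the Lemma. \hfill$\square$

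\section{Conclusions and outlook}

Equation~(\ref{eq:main}) bounds the heavy-flavor difference between any two five-flavor NNLO solutions for $x\ge10^{-6}$ and $Q\ge5\GeV$. It applies to central values and to uncertainty bands, and it extends the three-set comparison of Ref.~\cite{Kara} to a statement about all sets. With the benchmark as reference, an overall relative difference is passed on almost unchanged to $x=10^{-6}$, $Q=100\GeV$. An extrapolation difference setting in below $x=10^{-4}$ is suppressed by a factor of about $18$ or more, and one setting in below $10^{-5}$ by more than $120$.

Three extensions remain open. The evolution from the charm threshold to $5\GeV$ is bounded here only at LO, since the NNLO gluon kernels change sign there for $z\ge10^{-6}$. The cross-section bound uses lowest-order coefficient functions. Finally, the envelope parameters of current fits, including their larger relative differences at high $x$, have yet to be extracted from the grids.

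\end{document}
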